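\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Res}{\mathsf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\LARGE\bf Spectra of random distance matrices\\[2mm] determine the metric triple}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
ABSTRACT
\end{center}

By the Gromov--Vershik theorem, a Polish space with a probability measure is determined by the law of the distance matrix of an independent sample. We prove that the joint law of the \emph{eigenvalues} of the nested principal minors of this matrix is already a complete invariant. No compactness, moment or regularity assumption is needed. This answers a question of Vershik, for which a negative answer was expected. We also show that the limit spectrum is not a complete invariant, and that a generic triple is determined by the laws of the determinants of order two and three.

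\begin{center} CONTENT \end{center}

\noindent
1. The matrix distribution and its spectra.\\
2. Walk sums of a metric.\\
3. Reading walk sums from the spectra.\\
4. Completeness of the spectral distribution.\\
5. Limit spectrum, generic triples and open questions.\\
Bibliography.

\section{The matrix distribution and its spectra}

Let $\mathcal R$ be the cone of infinite distance matrices, that is, of semimetrics on $\N$, with the topology of entrywise convergence. A \emph{metric triple} $T=(X,\rho,\mu)$ consists of a complete separable metric space and a Borel probability measure with full support. Atoms are allowed. Two triples are \emph{equivalent} if there is a measure preserving isometry between them.

Take independent points $x_1,x_2,\dots$ with law $\mu$. The law $D_T$ of $(\rho(x_i,x_j))_{i,j}\in\mathcal R$ is the \emph{matrix distribution} of $T$. The reconstruction theorem of Gromov and Vershik (\cite[Chapter $3\frac12$]{Gr}, \cite[Theorem 4]{V02}) says that \emph{$T$ and $T'$ are equivalent if and only if $D_T=D_{T'}$}. A quantitative form was proved by Gadgil and Krishnapur \cite{GK}.

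Put $M_n=(\rho(x_i,x_j))_{i,j\le n}$, and let $\Lambda_n$ be the ordered list of its eigenvalues. The lists $\Lambda_1,\Lambda_2,\dots$ interlace and form a random infinite triangle. We call its law $S_T$ the \emph{spectral distribution} of $T$.

Vershik \cite{V04} asked whether a triple can be recovered from the spectra of its random distance matrices, in analogy with Kac's question about the drum. The survey of Vershik, Veprev and Zatitskii \cite[\S1.1.4]{VVZ} states the problem in exactly the above terms: does the random triangle determine the matrix distribution? Its authors expect a negative answer in general and ask which metrics are so determined.

The earlier results known to us recover only particular features of the triple. For square integrable $\rho$, the normalized lists $\Lambda_n/n$ converge to the spectrum of the integral operator with kernel $\rho$ (Koltchinskii and Gin\'e \cite{KG}). Without integrability the limit can be random (Vershik and Petrov \cite{VP}). Bogomolny, Bohigas and Schmit \cite{BBS} studied the spectra for particular manifolds. Kroshnin, Ma and Stepanov \cite{KMS} showed that the signatures of the matrices of squared distances detect embeddability into Hilbert space.

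We prove that the answer is positive for all triples: \emph{$T$ and $T'$ are equivalent if and only if $S_T=S_{T'}$.} In fact the following weaker relation already implies equivalence (Theorem~\ref{main}).

\begin{definition}
The triples $T$ and $T'$ are \emph{spectrally close} if there are $n_*\ge2$ and numbers $\kappa_n=o(n)$ such that
\[
e^{-\kappa_n}S_T(E)\le S_{T'}(E)\le e^{\kappa_n}S_T(E)
\]
for every $n\ge n_*$ and every event $E$ depending only on $\Lambda_{n_*},\dots,\Lambda_n$.
\end{definition}

The idea is the following. The lists $\Lambda_n$ and $\Lambda_{n+1}$ give the squares of the coordinates of the new column in an eigenbasis of $M_n$. The signs are lost, and one needs a fixed reference vector to recover them. We obtain one by occasionally requiring the next point to be very far away or, in a bounded space, very near a previously created cluster. These events have subexponential cost, so they do not affect large deviations. They make the moments $\langle f,M_n^jf\rangle$ of a fixed function $f$ observable (Section 3). The large deviations of the increments of these moments then give the joint law of the iterated integrals of $f$ against $\rho$ (Section 4). After a small change of measure, these functions determine the metric with any prescribed accuracy (Section 2).

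The use of walk counts and cyclic vectors is borrowed from spectral graph theory; see Godsil \cite{Go}. Standard facts on large deviations are quoted from \cite{DZ}.

\section{Walk sums of a metric}

\subsection{Roots and increments}

In this section $X$ has at least two points. We write $\rho_x=\rho(x,\cdot)$. A \emph{root} is a $1$-Lipschitz function $f:X\to[0,1]$ such that
\[
f(x)+f(y)\ge\min(\rho(x,y),1)\qquad(x,y\in X).
\]
Examples are $f\equiv1$ and, if $\operatorname{diam}X\le1$, the functions $\rho_o$, $o\in X$. A root vanishes at one point at most. The set $\mathcal F(X)$ of roots is compact and metrizable in the topology of pointwise convergence.

Let $\nu$ be a finite measure with bounded support. Denote by $\M_\nu$ the operator with kernel $\rho$ on $L^2(\nu)$, and put $\tau(\nu)=\iint\rho^2\,d\nu\,d\nu$, so that $\|\M_\nu\|^2\le\tau(\nu)$. Given a root $f$, define nonnegative functions on $X$ by
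\[
g_0=f,\qquad g_{a+1}(x)=\int\rho(x,y)g_a(y)\,d\nu(y),\qquad q_j=\sum_{a+b=j}g_ag_b .
\]
The \emph{walk sums} are
\begin{equation}\label{walk}
Q_j(\nu)=\langle f,\M_\nu^jf\rangle=\int f(t_0)\rho(t_0,t_1)\cdots\rho(t_{j-1},t_j)f(t_j)\,d\nu(t_0)\cdots d\nu(t_j).
\end{equation}
For a fixed integer $J$ we put
\[
Z(\nu,f)=(\tau(\nu),Q_0(\nu),\dots,Q_J(\nu)),\qquad q=(q_0,\dots,q_J).
\]

\begin{lemma}\label{incr}
Let $\alpha,\alpha'$ be finite measures with bounded support, and let the $q_j$ be computed from $\nu$ and $f$.

{\rm(a)} $Q_j(\nu+\alpha'+\alpha)-Q_j(\nu+\alpha')\ge\int q_j\,d\alpha$.

{\rm(b)} Let $\nu$ be a probability measure with $\tau(\nu)\le C$. Let $\alpha+\alpha'$ have mass $\theta\le1$ and be concentrated on $B_R=\{x:\int\rho_x\,d\nu\le R\}$. Then for $j\le J$ the two sides of {\rm(a)} differ by at most $C_1\theta^2$, and $|Z(\nu+\alpha'+\alpha,f)|\le C_1$. Here $C_1$ depends only on $C,R,J$.

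{\rm(c)} There is a universal Borel map taking $(q_0(x),\dots,q_{2k}(x))$ to $(g_0(x),\dots,g_k(x))$.
\end{lemma}

\begin{proof}
Expand \eqref{walk} according to the measure used for each variable. All terms are nonnegative. The terms with one variable from $\alpha$ and all others from $\nu$ add up to $\int q_j\,d\alpha$. This gives (a).

In (b), the triangle inequality gives $\rho(x,x')\le2R$ and $\|\rho_x\|_{L^2(\nu)}\le R+\sqrt C$ for $x,x'\in B_R$. In each term integrate first over the $\nu$-variables. What remains is a product of factors $\rho(x,x')$, $\langle\rho_x,\M_\nu^b\rho_{x'}\rangle$ and $g_a(x)$, all bounded on $B_R$. Hence a term with $e$ variables from $\alpha+\alpha'$ is $O(\theta^e)$. The same bounds control $\tau$.

For (c), note that $\sum q_jt^j=(\sum g_at^a)^2$ and $g_a\ge0$. If $q_0,\dots,q_{2k}$ vanish at $x$, so do $g_0,\dots,g_k$. Otherwise the first nonzero one is $q_{2a}=g_a^2$ with $a\le k$, and $q_{2a},\dots,q_{a+k}$ determine $g_a,\dots,g_k$ successively.
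\end{proof}

\subsection{Making the root almost cyclic}

The functions $g_a$ may carry no information. For example, if $f\equiv1$ and the triple is homogeneous, they are all constant. We show that an arbitrarily small change of the measure removes this difficulty.

\begin{lemma}\label{finite}
Let $D$ be the distance matrix of $n\ge2$ distinct points, and let $f\in\R^n\setminus\{0\}$. For almost every $p\in(0,\infty)^n$, the matrix $D\operatorname{diag}(p)$ has no eigenvector $v$ with nonzero eigenvalue and $\sum p_if_iv_i=0$. In particular its nonzero eigenvalues are simple.
\end{lemma}

\begin{proof}
Suppose $v$ is such an eigenvector, with eigenvalue $\lambda$. Put $\xi_i=p_iv_i$, and let $S$ be the support of $\xi$. Then $\xi$ lies in the subspace of $\R^S$ defined by $\sum f_i\xi_i=0$ and $(D\xi)_i=0$ for $i\notin S$. This subspace is proper: use $f\ne0$ if $S=\{1,\dots,n\}$, and the positivity of the off-diagonal entries otherwise.

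For $i\in S$ we have $p_i=\lambda\xi_i/(D\xi)_i$. Thus $(p_i)_{i\in S}$ is a smooth function of $\lambda$ and the line $\R\xi$, that is, of at most $|S|-1$ parameters. It therefore lies in a null subset of $\R^S$. Finally, the matrix is self-adjoint for the weights $p$, so a multiple eigenvalue would have an eigenvector orthogonal to $f$.
\end{proof}

We write $H(\nu|\mu)$ for relative entropy.

\begin{lemma}\label{cyclic}
Let $f\in\mathcal F(X)$ and $\eta>0$. There are a probability measure $\nu$ with bounded support and $H(\nu|\mu)<\eta$, and real numbers $\beta_{ab}$, $0\le a,b\le k$, such that
\[
\iint\Big(\rho(x,y)-\sum_{a,b}\beta_{ab}\,g_a(x)g_b(y)\Big)^2d\nu(x)\,d\nu(y)<\eta .
\]
\end{lemma}

\begin{proof}
Choose an open ball $B$ with at least two points and $-\log\mu(B)<\eta$. Put $\mu_0=\mu(\cdot\,|B)$. For a probability measure $\nu$ on $B$ let $\sigma_\nu=\sum\lambda^2\delta_\lambda$, where the sum is over the eigenvalues of $\M_\nu$ with multiplicity. Let $m_\nu$ be the spectral measure of $f$ for $\M_\nu$. These measures live on a fixed compact interval. Their moments $\tr\M_\nu^{j+2}$ and $Q_j(\nu)$ are weakly continuous in $\nu$, hence so are $\sigma_\nu$ and $m_\nu$.

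Choose $\gamma>0$ such that $\pm\gamma$ are not eigenvalues of $\M_{\mu_0}$ and $\sigma_{\mu_0}[-\gamma,\gamma]<\eta$. The measure $\lambda^{-2}\sigma_\nu$ is integer valued. So there is a convex weakly open neighbourhood $U$ of $\mu_0$ on which both properties persist and the number $k_0$ of eigenvalues outside $[-\gamma,\gamma]$ is constant. The function
\[
\Delta(\nu)=\det\Big(\int_{|\lambda|>\gamma}\lambda^{a+b}\,dm_\nu(\lambda)\Big)_{0\le a,b<k_0}
\]
is continuous on $U$. It is nonzero exactly when these $k_0$ eigenvalues $\lambda_i$ are simple and their normalized eigenfunctions $e_i$ are not orthogonal to $f$. In that case every $e_i$ lies in the closed span of the $g_a$. Since
\[
\Big\|\rho-\sum_i\lambda_ie_i\otimes e_i\Big\|^2_{L^2(\nu\times\nu)}=\sigma_\nu[-\gamma,\gamma]<\eta,
\]
the numbers $\beta_{ab}$ then exist. It remains to find $\nu\in U$ with $\Delta(\nu)\ne0$ and $H(\nu|\mu)<\eta$.

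By Lemma \ref{finite}, $U$ contains a finitely supported measure with $\Delta\ne0$. Spread its atoms over small balls and mix in a small multiple of $\mu_0$. We obtain $\nu_1=h_1\mu_0\in U$ with $\Delta(\nu_1)\neq0$, where $h_1$ lies between two positive constants. Put $h_t=1-t+th_1$ and $\nu_t=h_t\mu_0\in U$ for $0\le t\le1$.

The pair $(\M_{\nu_t},f)$ is unitarily equivalent to the pair $(\sqrt{h_t}\,\M_{\mu_0}\sqrt{h_t},\ \sqrt{h_t}f)$ in $L^2(\mu_0)$, which is real analytic in $t$. As $\pm\gamma$ are never eigenvalues, the Riesz projection for $|\lambda|>\gamma$ is analytic too. Hence $\Delta(\nu_t)$ is analytic on $[0,1]$. It is nonzero at $t=1$, so it is nonzero for arbitrarily small $t$. Finally, $H(\nu_t|\mu)\to-\log\mu(B)<\eta$ as $t\to0$.
\end{proof}

For every $\nu$ and $f$, the integral in Lemma \ref{cyclic} equals
\begin{equation}\label{poly}
\Pi(Z)=\tau-2\sum\beta_{ab}Q_{a+b+1}+\sum\beta_{ab}\beta_{a'b'}Q_{a+a'}Q_{b+b'} .
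\end{equation}
Thus it depends only on $Z(\nu,f)$, with $J=2k+1$.

\section{Reading walk sums from the spectra}

\subsection{The transfer inequality}

Let $T$ and $T'$ be spectrally close. Primes refer to $T'$ throughout. The top eigenvalue of $M_{n_*}$ lies between the largest entry and $n_*$ times that entry, and the two laws of $\Lambda_{n_*}$ have the same null sets. Hence $X$ is a point if and only if $X'$ is, and $X$ is bounded if and only if $X'$ is. We discard the case of a point. In the bounded case we multiply both metrics by one constant so that both diameters are at most $1$.

Let $N\to\infty$, fix $L\ge0$, and consider integers $N=n_0<n_1<\dots<n_L\le2N$. Given a random root $f_N$, take independent points $y_1,y_2,\dots$ with law $\mu$, independent of $f_N$. Put
\[
\nu^l=\frac1N\sum_{i\le n_l}\delta_{y_i},\qquad
\ZZ_N=\big(Z(\nu^0,f_N),\dots,Z(\nu^L,f_N)\big).
\]
The symbol $\omega(N)$ denotes a quantity with $\omega(N)/N\to\infty$.

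\begin{proposition}\label{transfer}
Fix $c\in(0,1)$. There are random roots $f_N\in\mathcal F(X)$ and $f'_N\in\mathcal F(X')$, identically equal to $1$ in the unbounded case, with the following property. Let $J$, $L$ and the $n_l$ be arbitrary. Let $\mathcal C$ be a compact subset of $\R^{(J+2)(L+1)}$ on which the coordinate $Q_0(\nu^0)$ is at least $c$, and let $\mathcal O\supset\mathcal C$ be open. Then
\[
\Prob(\ZZ_N\in\mathcal C)\le e^{o(N)}\,\Prob(\ZZ'_N\in\mathcal O)+e^{-\omega(N)} .
\]
The same holds with $T$ and $T'$ interchanged.
\end{proposition}

The proof occupies the rest of this section. Draw one sequence of independent points from the triple, and name its terms, in order,
\[
x_1,\dots,x_m;\quad y_1,\dots,y_{n_0},\ w_0,\quad y_{n_0+1},\dots,y_{n_1},\ w_1,\quad\dots,\quad y_{n_{L-1}+1},\dots,y_{n_L},\ w_L .
\]
Here $m=O(N)$ will be specified below. The points $w_l$ are called \emph{probes}. An event or a quantity is \emph{spectral} if it is a function, the same for both triples, of the spectra of the minors of order at least $n_*$ of this finite sequence.

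Let $W_l$ be the distance matrix of all points preceding $w_l$, divided by $N$. Let $v_l$ be the column of distances from $w_l$ to these points, divided by $\sqrt N$. For a symmetric matrix $W$ and a column $v$ we have
\[
\det\begin{pmatrix}z-W&-v\\-v^{\top}&z\end{pmatrix}=\det(z-W)\,\big(z-v^\top(z-W)^{-1}v\big).
\]
Therefore $\tr W_l^2$ and the function
\[
G_l(z)=v_l^\top(z-W_l)^{-1}v_l=\sum_{j\ge0}v_l^\top W_l^jv_l\;z^{-j-1}
\]
are spectral.

We shall condition on a spectral event $E_N$ that depends only on $x_1,\dots,x_m$. The root $f_N$ will be a function of these points, under the conditional law. Neither depends on $J,L,n_l,\mathcal C,\mathcal O$. Given $\delta\in(0,\frac12)$, we shall construct a spectral event, the \emph{test}, and a spectral vector $\widehat\ZZ$. They will have the following properties, in both triples and for large $N$, conditionally on $E_N$.

\begin{itemize}
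\item[(i)] If the test is passed, and $\ZZ_N$ or $\widehat\ZZ$ is within distance $1$ of $\mathcal C$, then $|\widehat\ZZ-\ZZ_N|<\delta$.
\item[(ii)] Fix the points $x_i,y_i$ outside an exceptional event of probability $e^{-\omega(N)}$, and suppose $\ZZ_N\in\mathcal C$. Then the probes pass the test with probability at least $e^{-o(N)}$, uniformly.
\end{itemize}

This suffices. Choose $\delta$ so that $\mathcal O$ contains the $2\delta$-neighbourhood of $\mathcal C$. Consider the spectral event that the test is passed and $\operatorname{dist}(\widehat\ZZ,\mathcal C)<\delta$. For $T$, its conditional probability is at least $e^{-o(N)}(\Prob(\ZZ_N\in\mathcal C)-e^{-\omega(N)})$. For $T'$, it is at most $\Prob(\ZZ_N'\in\mathcal O)$. These two conditional probabilities agree up to a factor $e^{o(N)}$, because the triples are spectrally close.

\subsection{Unbounded spaces: distant probes}

Here $m=0$, there is no conditioning, and $f_N\equiv1$. For a large constant $R$, the test is
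\[
R\le|v_l|\le N^{1/4}\qquad(l=0,\dots,L).
\]
Let $\tilde\nu^l$ be $\nu^l$ together with masses $1/N$ at the earlier probes. Then $W_l$ represents $\M_{\tilde\nu^l}$, and $v_l$ represents $\rho_{w_l}$. The $l$-th block of $\widehat\ZZ$ consists of $\tr W_l^2$ and the numbers
\[
\tilde\nu^l(X)\,\frac{v_l^\top W_l^jv_l}{|v_l|^2},\qquad j\le J .
\]

We check (i). We have $\tau(\nu^l)\le\tr W_l^2$, so under either assumption in (i) all $\tau(\nu^l)$ are bounded in terms of $\mathcal C$. Averaging the triangle inequality over $\nu^0$ gives
\[
\|\rho_{w_l}\|_{L^2(\nu^L)}\le\sqrt2\,|v_l|+\tau(\nu^L)^{1/2},\qquad\rho(w_l,w_{l'})\le|v_l|+|v_{l'}| .
\]
Hence the rows of $W_l$ that belong to probes have norm $O(N^{-1/4})$, and $Z(\tilde\nu^l,1)=Z(\nu^l,1)+o(1)$.

Next, $|\rho_{w_l}(y)-\rho_{w_l}(y')|\le\rho(y,y')$. So $\rho_{w_l}$ differs from its mean by at most $\tau(\tilde\nu^l)^{1/2}$ in $L^2(\tilde\nu^l)$. Therefore $v_l/|v_l|$ is within $O(1/R)$ of the positive constant unit vector, and $\widehat\ZZ=\ZZ_N+O(1/R)+o(1)$. We fix $R$ so large that (i) holds.

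We check (ii). Fix a point $x_*$ and two unit balls at distance more than $2R$ from each other. Since $\rho(w,w')\le\int\rho_w\,d\nu^0+\int\rho_{w'}\,d\nu^0$, on at least one of the two balls we have $\int\rho_w\,d\nu^0\ge R$ everywhere. With probability bounded away from zero all probes fall into this ball, and then $|v_l|\ge R$.

The exceptional event is that more than half of $y_1,\dots,y_N$ lie outside the ball $B(x_*,N^{1/8})$. Its probability is at most
\[
2^N\mu\big(X\setminus B(x_*,N^{1/8})\big)^{N/2}\le e^{-\omega(N)}.
\]
Outside this event, the bound on $\tau(\nu^L)$ and the triangle inequality give $\|\rho_{x_*}\|_{L^2(\nu^L)}=O(N^{1/8})$. Thus $|v_l|=O(N^{1/8})$, and the test is passed.

\subsection{Bounded spaces: probes near a cluster}

Now the diameters are at most $1$. We create a heavy cluster around a point $o$ and send the probes there. The next lemma lets us verify from the spectra that a probe is near $o$. Put $C_0=10+100/c$.

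\begin{lemma}\label{cusp}
Let $\nu$ have mass at most $2$, let $s>0$, and let $o,w\in X$ and $d=\rho(o,w)$. Put
\[
G_w(z)=\langle\rho_w,(z-\M_{\nu+s\delta_o})^{-1}\rho_w\rangle_{L^2(\nu+s\delta_o)},\qquad
\Gamma(z)=\langle\rho_o,(z-\M_\nu)^{-1}\rho_o\rangle_{L^2(\nu)} .
\]
Then $\Gamma=G_o/(1+sG_o/z)$. If $\int\rho_o^2\,d\nu\ge c/5$, then
\[
|G_w(it)+2d|\le C_0d^2/t+3t/s\qquad(0<t\le1).
\]
\end{lemma}

\begin{proof}
Brackets denote the bilinear pairing in $L^2(\nu)$. Put
\[
\Res=(z-\M_\nu)^{-1},\qquad\zeta=z/s,\qquad h=\rho_w-\rho_o,\qquad a=d+\langle\rho_o,\Res h\rangle .
\]
Treat the mass at $o$ as one extra coordinate and take the Schur complement. This gives
\[
G_w=\langle\rho_w,\Res\rho_w\rangle+\frac{(a+\Gamma)^2}{\zeta-\Gamma}
=-2d+\langle h,\Res h\rangle-\zeta+\frac{(a+\zeta)^2}{\zeta-\Gamma}.
\]
For $w=o$ we get $G_o=\zeta\Gamma/(\zeta-\Gamma)$, which is the first claim.

Let $z=it$ and $b=\|\Res\rho_o\|$. As $\|\M_\nu\|\le2$, we have $b^2\ge\|\rho_o\|^2/5\ge c/25$. Also
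\[
|\zeta-\Gamma|\ge\operatorname{Im}(\zeta-\Gamma)=t/s+tb^2 .
\]
From $\|h\|^2\le2d^2$ we get $|\langle h,\Res h\rangle|\le2d^2/t$ and $|a|^2\le2d^2+4d^2b^2$. Therefore
\[
|G_w(it)+2d|\le\frac{2d^2}t+\frac ts+\frac{2|a|^2}{tb^2}+\frac{2t}s\le\frac{C_0d^2}t+\frac{3t}s.\qedhere
\]
\end{proof}

Fix an integer $s\ge16C_0^2$ and put $m=sN$. Let $\eps_N\to0$ so slowly that, for large $N$, each of $X,X'$ contains a ball of radius $\eps_N/2$ and measure at least $1/N$. Put
\[
E_N=\{\tr M_m^2\le m^2\eps_N^2\},\qquad\text{so that}\quad\Prob(E_N)\ge N^{-m}.
\]
Let $o$ be the first of the points $x_1,\dots,x_m$ that minimizes $\sum_i\rho(o,x_i)^2$, and put $f_N=\rho_o$. On $E_N$ we have $\frac1m\sum_i\rho(o,x_i)^2\le\eps_N^2$.

Replace all $x_i$ by $o$, and replace the entries belonging to earlier probes by zeros. This changes $W_l$ and $v_l$ by $o(1)$ in Euclidean norm, uniformly. After the change they represent $\M_{\nu^l+s\delta_o}$ and $\rho_{w_l}$. Consequently
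\begin{equation}\label{trace}
\tr W_l^2=\tau(\nu^l)+2sQ_0(\nu^l)+o(1).
\end{equation}
Moreover, $G_l$ differs by $o(1)$ from the function $G_{w_l}$ of Lemma \ref{cusp} with $\nu=\nu^l$. This holds for each coefficient of the expansion at infinity, and uniformly on $\{it:t_0\le t\le1\}$ for each fixed $t_0>0$.

We have $\Gamma(z)=\sum Q_j(\nu^l)z^{-j-1}$. So the first claim of Lemma \ref{cusp} expresses $Q_j(\nu^l)$ as a polynomial in the coefficients of $G_o$. Define $\widehat Q_j$ as the same polynomial in the coefficients of $G_l$, and put $\widehat\tau=\tr W_l^2-2s\widehat Q_0$. These numbers form the $l$-th block of $\widehat\ZZ$. For a small constant $t_0$, the test is
\[
\tr W_0^2\ge sc,\qquad|v_l|^2\le3,\qquad|G_l(it)|\le\frac t{4C_0}\qquad(t_0\le t\le1,\ \ 0\le l\le L).
\]

We check (i). The triangle inequality gives $\tau(\nu^0)\le4Q_0(\nu^0)$. So \eqref{trace} and the first condition give $Q_0(\nu^l)\ge Q_0(\nu^0)\ge c/5$ for large $N$, and Lemma \ref{cusp} applies. Let $d=\rho(o,w_l)$. The second condition gives $sd^2\le4$, so $t=2C_0d$ is at most $1$. If $t\ge t_0$, then
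\[
|G_{w_l}(it)|\ge2d-\frac d2-\frac{6C_0d}s\ge d=\frac t{2C_0},
\]
which contradicts the third condition for large $N$. Hence $d<t_0$. The first $J+1$ coefficients of $G_{w_l}$ and $G_o$ then differ by $O(t_0)$, and $\widehat\ZZ=\ZZ_N+O(t_0)+o(1)$. We fix $t_0$ so small that (i) holds.

We check (ii). Suppose $Q_0(\nu^0)\ge c$ and all probes lie in the closed ball $B(o,2\eps_N)$. Then $\tr W_0^2\ge2sc-o(1)$ and $|v_l|^2\le2+o(1)$. By Lemma \ref{cusp},
\[
|G_l(it)|\le\frac{3t}s+o(1)\le\frac t{8C_0}+o(1)\qquad(t_0\le t\le1).
\]
So the test is passed.

The exceptional event is $\mu(B(o,2\eps_N))<e^{-\sqrt N}$. Outside it, the probes lie in the ball with probability at least $e^{-(L+1)\sqrt N}$. On $E_N$ the ball contains at least $m/2$ of the points $x_i$ besides $o$ itself. A union bound shows that the exceptional event has conditional probability at most
\[
N^m\cdot m\,2^m e^{-m\sqrt N/2}=e^{-\omega(N)} .
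\]
This proves (ii) and Proposition \ref{transfer}.\qed

\section{Completeness of the spectral distribution}

\begin{theorem}\label{main}
Spectrally close metric triples are equivalent.
\end{theorem}

\begin{corollary}
The spectral distribution $S_T$ is a complete invariant of metric triples. So is the joint law of $(\Lambda_n)_{n\ge n_*}$, for any fixed $n_*$.
\end{corollary}

\subsection{A level set of the walk sums}

Keep the conventions of Section 3 and put $c=\frac18\iint\min(\rho,1)^2\,d\mu\,d\mu>0$. Every root on $X$ satisfies $\int f^2d\mu\ge2c$. Take the random roots of Proposition \ref{transfer}. Pass to a subsequence along which the law of $f_N$ converges weakly on $\mathcal F(X)$, and choose $f_*$ in the support of the limit. From now on $N$ runs through a subsequence.

Fix $\eta\in(0,c^2)$. Lemma \ref{cyclic}, applied to $f_*$, gives a measure $\nu_*$ and numbers $\beta_{ab}$, $0\le a,b\le k$. Put $J=2k+1$ and $z_*=Z(\nu_*,f_*)$. Then $\Pi(z_*)<\eta$ by \eqref{poly}. By Pinsker's inequality,
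\begin{equation}\label{pinsker}
H(\nu|\mu)\le\eta\quad\Longrightarrow\quad\sup_A|\nu(A)-\mu(A)|\le\sqrt\eta .
\end{equation}
In particular the coordinate $Q_0$ of $z_*$ exceeds $c$.

Let $\mathcal U$ be the countable set of vectors in $\R^{J+1}$ with positive rational coordinates. With $q$ computed from $\nu^0$ and $f_N$, put
\[
Z_N^0=Z(\nu^0,f_N),\qquad\varphi_N(u)=\int e^{-\langle u,q(x)\rangle}d\mu(x)\quad(u\in\mathcal U).
\]
The random pair $(Z_N^0,\varphi_N)$ takes values in the compact metrizable space $[0,\infty]^{J+2}\times[0,1]^{\mathcal U}$. Any sequence of laws on such a space has a subsequence satisfying a large deviation principle \cite[Lemma 4.1.23]{DZ}. So we may assume that the pairs for $T$ and $T'$ satisfy large deviation principles with speed $N$ and lower semicontinuous rate functions $I$ and $I'$. Put
\[
I_*=\min_\varphi I(z_*,\varphi),\qquad\mathcal M=\{\varphi:I(z_*,\varphi)=I_*\},
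\]
and define $I'_*$ and $\mathcal M'$ in the same way, with the same point $z_*$. The sets $\mathcal M,\mathcal M'$ are compact and nonempty.

We claim that $I_*<\eta$. Let $B$ be an open ball containing the support of $\nu_*$, and let $V$ be a closed neighbourhood of $z_*$. The map $Z$ is jointly continuous in the root and in a probability measure on $B$. Hence $Z_N^0\in V$ whenever $f_N$ is near $f_*$, the points $y_1,\dots,y_N$ lie in $B$, and $\nu^0$ is weakly near $\nu_*$. The first event has probability bounded away from zero and is independent of the other two. By Sanov's theorem \cite[Theorem 6.2.10]{DZ} for $\mu(\cdot\,|B)$, the other two hold together with probability at least $e^{-N(H(\nu_*|\mu)+o(1))}$. Shrinking $V$ gives $I_*\le H(\nu_*|\mu)<\eta$.

\begin{lemma}\label{limit}
Suppose $I(z_*,\varphi)<\eta$. Then there are continuous functions $g_0,\dots,g_J\ge0$ on $X$ such that, with $q_j=\sum_{a+b=j}g_ag_b$ and $K(x,y)=\sum\beta_{ab}\,g_a(x)g_b(y)$,
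\[
\varphi(u)=\int e^{-\langle u,q\rangle}d\mu\quad(u\in\mathcal U),\qquad
(\mu\times\mu)\{|\rho-K|>\eta^{1/4}\}\le3\sqrt\eta .
\]
In particular $\varphi>0$. The same holds for $T'$.
\end{lemma}

\begin{proof}
The set $\mathcal H=\{\nu:H(\nu|\mu)\le\eta\}$ is weakly compact. By Sanov's theorem, $\nu^0$ lies outside a given neighbourhood of $\mathcal H$ with probability at most $e^{-N(\eta-o(1))}$. The pair $(Z^0_N,\varphi_N)$ lies in a given neighbourhood of $(z_*,\varphi)$ with exponentially larger probability. So there is a sequence of outcomes along which $Z_N^0\to z_*$, $\varphi_N\to\varphi$, and $\nu^0$ converges weakly to some $\nu\in\mathcal H$.

Along this sequence the integrals $\int g_a\,d\nu^0\le\tau(\nu^0)^{a/2}$ are bounded. The Lipschitz constant of $g_{a+1}$ is at most $\int g_a\,d\nu^0$. The $g_a$ are nonnegative and the measures $\nu^0$ are tight, so the $g_a$ are also bounded at each point. Passing to a subsequence, they converge uniformly on compact sets to continuous functions, again denoted by $g_a$.

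Dominated convergence gives the formula for $\varphi$. By \eqref{poly} and Fatou's lemma for weakly convergent measures,
\[
\iint(\rho-K)^2\,d\nu\,d\nu\le\Pi(z_*)<\eta .
\]
Chebyshev's inequality and \eqref{pinsker} finish the proof.
\end{proof}

\subsection{Comparison of the Laplace transforms}

The functions $\varphi_N$ are not observable. We compare them through the increments of the walk sums over short intervals of time.

\begin{lemma}\label{common}
We have $I_*=I'_*$ and $\mathcal M\cap\mathcal M'\ne\emptyset$.
\end{lemma}

\begin{proof}
Fix $u^1,\dots,u^L\in\mathcal U$ and positive numbers $p_1,\dots,p_L$ with sum $1$. The function
\[
\Phi(\varphi)=\sum_lp_l\log\varphi(u^l)\in[-\infty,0]
\]
is upper semicontinuous. Fix $\varphi\in\mathcal M$. By Lemma \ref{limit}, $\Phi(\varphi)$ is finite. For $\theta\in(0,\frac12)$ take $n_l-n_{l-1}=\lceil\theta p_lN\rceil$, and consider the linear function
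\[
\Psi(\ZZ_N)=\sum_{l=1}^L\sum_{j=0}^Ju^l_j\,\big(Q_j(\nu^l)-Q_j(\nu^{l-1})\big).
\]
Let $V$ be a closed ball around $z_*$ of radius at most $1$ on which $Q_0\ge c$.

\emph{Upper bound for $T'$.} Lemma \ref{incr}(a) gives
\[
N\Psi(\ZZ'_N)\ge\sum_l\ \sum_{n_{l-1}<i\le n_l}\langle u^l,q'(y'_i)\rangle .
\]
So, given $f_N'$ and $y'_1,\dots,y'_N$, the conditional mean of $e^{-N\Psi}$ is at most $e^{\theta N\Phi(\varphi'_N)}$. Apply the upper half of Varadhan's lemma \cite[Lemma 4.3.6]{DZ}, truncating $\Phi$ from below and then removing the truncation. We obtain
\begin{equation}\label{upper}
\limsup\frac1N\log\Ex\big[e^{-N\Psi(\ZZ_N')};\,Z_N'^{\,0}\in V\big]\le\max_{z\in V,\ \varphi'}\big(\theta\Phi(\varphi')-I'(z,\varphi')\big).
\end{equation}

\emph{Lower bound for $T$.} Let $0<\eps<\frac12\min_l\varphi(u^l)$. Choose a constant $R$ such that, for every $l$ and every outcome, the integral of $e^{-\langle u^l,q\rangle}$ against $\mu$ over $X\setminus B_R$ is at most $\eps$. Here $B_R$ is the set in Lemma \ref{incr}(b) with $\nu=\nu^0$. In the bounded case take $R=1$, so that $B_R=X$. In the unbounded case $f_N\equiv1$, so $q_1(x)=2\int\rho_x\,d\nu^0>2R$ outside $B_R$, and any large $R$ works.

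Let $V_1$ be the ball concentric with $V$ and of half its radius. With probability at least $e^{-N(I_*+o(1))}$ we have $Z_N^0\in V_1$ and $\varphi_N(u^l)>\varphi(u^l)-\eps$ for all $l$. Suppose also that $y_i\in B_R$ for $N<i\le n_L$. By Lemma \ref{incr}(b), $\ZZ_N$ then lies in a fixed compact set $\mathcal C$ whose first block lies in $V_1$, and
\[
N\Psi(\ZZ_N)\le\sum_l\ \sum_{n_{l-1}<i\le n_l}\langle u^l,q(y_i)\rangle+C_\eps\theta^2N .
\]
The constant $C_\eps$ does not depend on $\theta$ or $V$. Integrating over these $y_i$ gives
\begin{equation}\label{lower}
\liminf\frac1N\log\Ex\big[e^{-N\Psi(\ZZ_N)};\,\ZZ_N\in\mathcal C\big]\ge-I_*+\theta\sum_lp_l\log(\varphi(u^l)-2\eps)-C_\eps\theta^2 .
\end{equation}

\emph{Transfer.} Cover $\mathcal C$ by finitely many small compact subsets. Choose open neighbourhoods of them on which the first block lies in $V$ and the oscillation of $\Psi$ is as small as we like. Applying Proposition \ref{transfer} to each piece, we see that the left side of \eqref{lower} is at most the left side of \eqref{upper}.

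Now shrink $V$ to $z_*$, using compactness and semicontinuity. Let $\varphi'_\theta$ maximize $\theta\Phi-I'(z_*,\cdot)$. Since $\eps$ was arbitrary,
\begin{equation}\label{key}
\theta\Phi(\varphi'_\theta)-I'(z_*,\varphi'_\theta)\ge\theta\Phi(\varphi)-I_*-o(\theta)\qquad(\theta\to0).
\end{equation}
As $\Phi\le0$, this gives $I'(z_*,\varphi'_\theta)\le I_*+O(\theta)$. Hence $I'_*\le I_*<\eta$. Lemma \ref{limit} now applies to $\mathcal M'$, so the argument can be repeated with the triples interchanged. Thus $I_*=I'_*$.

It follows that $I'(z_*,\varphi_\theta')\ge I_*$, and \eqref{key} gives $\Phi(\varphi'_\theta)\ge\Phi(\varphi)-o(1)$. Any limit point $\varphi'$ of $\varphi'_\theta$ as $\theta\to0$ therefore lies in $\mathcal M'$ and satisfies $\Phi(\varphi')\ge\Phi(\varphi)$. By symmetry,
\[
\max_{\mathcal M}\Phi=\max_{\mathcal M'}\Phi .
\]

\emph{A common element.} Consider the images of $\mathcal M$ and $\mathcal M'$ in $\R^L$ under the map $\varphi\mapsto(\log\varphi(u^l))_l$. They are compact, and we have just shown that their support functions agree on the open positive orthant. A convex function on this orthant is differentiable at some point. At such a point the gradient is the unique maximizer in each of the two images, so the images intersect. Hence, for any finite subset of $\mathcal U$, some elements of $\mathcal M$ and $\mathcal M'$ agree on it. By compactness, $\mathcal M\cap\mathcal M'\neq\emptyset$.
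\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varphi\in\mathcal M\cap\mathcal M'$ and apply Lemma \ref{limit} in both triples. The resulting vectors $q$ and $q'$ have the same Laplace transform on $\mathcal U$, hence the same law. By Lemma \ref{incr}(c), the vectors $(g_0,\dots,g_k)$ under $\mu$ and $(g'_0,\dots,g'_k)$ under $\mu'$ have the same law.

The kernels $K$ and $K'$ are built from these vectors with the same coefficients $\beta_{ab}$. So, for independent samples, the arrays $(K(x_i,x_j))_{i<j\le n}$ and $(K'(x'_i,x'_j))_{i<j\le n}$ have the same law. By Lemma \ref{limit}, we can couple $M_n$ and $M'_n$ so that all their entries differ by at most $2\eta^{1/4}$, outside an event of probability at most $3n^2\sqrt\eta$.

Letting $\eta\to0$ with $n$ fixed shows that $M_n$ and $M_n'$ have the same law. Thus $D_T=D_{T'}$, and the reconstruction theorem gives the equivalence of $T$ and $T'$.
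\end{proof}

\section{Limit spectrum, generic triples and open questions}

The proof used events of exponentially small probability. The typical behaviour of $\Lambda_n/n$ is not enough. The following elementary example shows that the limit spectral measure of \cite{VP} does not determine the triple, even among compact triples with continuous measure.

\medskip
\noindent{\bf Example.} Take the circle of length $2\pi$ with the arc metric and the uniform measure. By Fourier expansion, the nonzero eigenvalues of $\M_\mu$ are $\pi/2$ and the numbers $-2/(\pi j^2)$, one for each odd integer $j$. Now take the product of copies of $\{-1,1\}$ indexed by the odd integers, with the uniform product measure and the metric
\[
\rho(x,y)=\sum_{j\ \mathrm{odd}}\frac2{\pi j^2}\,(1-x_jy_j).
\]
The constant function and the coordinates $x_j$ are eigenfunctions, and they give the same list of nonzero eigenvalues. So a circle and a Cantor set have the same limit spectrum.

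\medskip
For generic triples, on the other hand, very little spectral information is needed. Let $\mathcal D$ be the set of all matrix distributions, with the weak topology. It is a Polish space \cite{GPW}. Vershik showed that its generic element comes from a measure on the Urysohn space \cite[Theorem 6]{V02}.

\begin{theorem}\label{generic}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal D$ with the following property. Let $D_T\in\mathcal G$, and let $T'$ be any metric triple such that $\det M'_n$ and $\det M_n$ have the same law for $n=2$ and for $n=3$. Then $T'$ is equivalent to $T$.
\end{theorem}

\begin{proof}
For $r\in\mathcal R$ the two determinants are $-r_{12}^2$ and $2r_{12}r_{13}r_{23}$. Let $\pi$ be the continuous map that sends a law on $\mathcal R$ to the pair of their laws.

Call a finite triple \emph{free} if it has at least four points and the distances between its pairs of distinct points are multiplicatively independent. Free triples are dense in $\mathcal D$. Indeed, finite triples are dense, we can add points of small mass, and adding arbitrary numbers from $[\eps,2\eps]$ to the nonzero distances preserves the triangle inequality. We claim that
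\begin{equation}\label{stable}
T\ \text{free},\quad\pi(D_{T_n})\to\pi(D_T)\quad\Longrightarrow\quad D_{T_n}\to D_T .
\end{equation}

The laws $D_{T_n}$ are tight, because the laws of $r_{12}$ converge. Let $D$ be a limit point. It is invariant under finite permutations, the entries $r_{12},r_{34},\dots$ are independent under it, and $\pi(D)=\pi(D_T)$. For $D$-almost every $r$, the metric quotient $Y$ of $(\N,r)$ therefore has exactly the same set of distances as $X$. Label each pair of distinct points of $Y$ by the unique pair in $X$ at the same distance. By multiplicative independence, the three sides of any triangle in $Y$ are labelled by the three sides of a triangle in $X$.

Fix a triangle $y_1,y_2,y_3$ in $Y$, with each side $y_iy_j$ labelled by $x_ix_j$. For any other $y\in Y$, the labels of $yy_1,yy_2,yy_3$ are distinct and pairwise adjacent, so they form a star or a triangle. If they form a star, they are $xx_1,xx_2,xx_3$ for some $x\notin\{x_1,x_2,x_3\}$; we then call $y$ \emph{ordinary} and put $\iota(y)=x$. If they form a triangle, they are $x_2x_3,x_1x_3,x_1x_2$; we then call $y$ \emph{exceptional}.

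Consider triangles with vertex $y_1$. They show that there is at most one exceptional point, and that it cannot coexist with an ordinary one. They also show that for distinct ordinary points $y,y'$ we have $\iota(y)\ne\iota(y')$, and $yy'$ is labelled by $\iota(y)\iota(y')$. More than three labels occur, so there is an ordinary point and no exceptional one. Putting $\iota(y_i)=x_i$, we obtain an isometric embedding $\iota:Y\to X$. It is onto because all labels occur, and it is the only isometry because the distances in $X$ are distinct.

Thus $r_{ij}=\rho(\xi_i,\xi_j)$ for an exchangeable sequence $\xi_i\in X$. By de Finetti's theorem, the $\xi_i$ are conditionally independent with a random law $p$. For $x\ne x'$, the frequency of the value $\rho(x,x')$ among $r_{12},r_{34},\dots$ is $2p(x)p(x')$. By independence it also equals $2\mu(x)\mu(x')$. These products determine $p$, so $p=\mu$ and $D=D_T$. This proves \eqref{stable}.

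Fix a compatible metric on $\mathcal D$. Let $\mathcal G_n$ be the set of $D\in\mathcal D$ such that $\pi(D)$ has an open neighbourhood whose preimage in $\mathcal D$ has diameter less than $1/n$. This set is open, and by \eqref{stable} it contains all free triples. So $\mathcal G=\bigcap_n\mathcal G_n$ is a dense $G_\delta$ set, and each of its elements is alone in its fibre of $\pi|_{\mathcal D}$.
\end{proof}

The combinatorial step above is a variant of Whitney's argument for line graphs \cite{W}. Reconstruction of generic finite Euclidean configurations from their distance distributions is due to Boutin and Kemper \cite{BK}.

Two stronger statements remain unproved. First, Theorem \ref{main} uses the \emph{joint} law of the spectra, as in the formulation of \cite{VVZ}. We do not know whether the separate laws of $\Lambda_2,\Lambda_3,\dots$ determine every triple; Theorem \ref{generic} gives this only for generic ones. Second, we do not know whether the spectral distributions of inequivalent triples are always mutually singular, as their matrix distributions are.

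\begin{thebibliography}{99}

\bibitem{BBS} E.~Bogomolny, O.~Bohigas, C.~Schmit, Spectral properties of distance matrices, J. Phys. A 36 (2003), 3595--3616.

\bibitem{BK} M.~Boutin, G.~Kemper, On reconstructing $n$-point configurations from the distribution of distances or areas, Adv. Appl. Math. 32 (2004), 709--735.

\bibitem{DZ} A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{GK} S.~Gadgil, M.~Krishnapur, Lipschitz correspondence between metric measure spaces and random distance matrices, Int. Math. Res. Not. 2013, no.~24, 5623--5644.

\bibitem{Go} C.~Godsil, Controllable subsets in graphs, Ann. Comb. 16 (2012), 733--744.

\bibitem{GPW} A.~Greven, P.~Pfaffelhuber, A.~Winter, Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees), Probab. Theory Related Fields 145 (2009), 285--322.

\bibitem{Gr} M.~Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.

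\bibitem{KG} V.~Koltchinskii, E.~Gin\'e, Random matrix approximation of spectra of integral operators, Bernoulli 6 (2000), 113--167.

\bibitem{KMS} A.~Kroshnin, T.~Ma, E.~Stepanov, On the signature of squared distance matrices of metric measure spaces, arXiv:2508.07340.

\bibitem{V02} A.~M.~Vershik, Distance matrices, random metrics and Urysohn space, arXiv:math/0203008.

\bibitem{V04} A.~M.~Vershik, Random metric spaces and universality, Russian Math. Surveys 59:2 (2004), 259--295.

\bibitem{VP} A.~M.~Vershik, F.~V.~Petrov, Limit spectral measures of matrix distributions of metric triples, Funct. Anal. Appl. 57:2 (2023), 169--172.

\bibitem{VVZ} A.~M.~Vershik, G.~A.~Veprev, P.~B.~Zatitskii, Dynamics of metrics in measure spaces and scaling entropy, Russian Math. Surveys 78:3 (2023), 443--499; arXiv:2311.14550.

\bibitem{W} H.~Whitney, Congruent graphs and the connectivity of graphs, Amer. J. Math. 54 (1932), 150--168.

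\end{thebibliography}

\end{document}
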